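\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\ch}{\mathrm{c.h.}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\classic}[2]{\medskip\noindent{\bf #1} {\it #2}\medskip}

\begin{document}

\title{On Tverberg partitions with many common integer points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(m,k)$ be the least $N$ such that any $N$ points of $\Z^n$ can be
split into $m$ sets whose convex hulls share $k$ points of $\Z^n$. For
fixed $n$ and all $m\geq2$, $k\geq1$, the difference $T(m,k)-k$ is shown to
have the order of $m+m^{2/(n+1)}k^{(n-1)/(n+1)}$. The earlier upper bound
on $T(m,k)$ had the order of $m\,k^{2n/(n+1)}$. The proof rests on counted
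forms of the theorems of Carath\'eodory and Helly. These
also give a Helly theorem for integer points with the optimal Helly number
$2^n$, independent of the number of points counted. A colored version
conjectured by De Loera, La Haye, Rolnick and Sober\'on is proved as well.
\end{abstract}

\maketitle

\section{Notation, and the problem.}

Fix $n\geq1$. As in Bergman \cite{B}, we write $\ch(A)$ for the convex hull
of $A$, and $\Conv(\R^n)$ for the lattice of convex subsets of $\R^n$, in
which $x\wedge y=x\cap y$ and $x\vee y=\ch(x\cup y)$. To reserve the word
``lattice'' for this sense, we call the elements of $\Z^n$
\emph{integer points}. We put
$$\|x\|=|x\cap\Z^n|,\qquad
\alpha=\frac{n-1}{n+1},\qquad\text{so that}\quad 1-\alpha=\frac2{n+1}.$$
A polytope is the convex hull of a finite, possibly empty, set of real
points. A simplex may have any dimension from $0$ to $n$. Half-spaces are
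open unless called closed. The letters $C$ and $c$ denote positive
constants that depend only on $n$ and may change between occurrences.

The \emph{quantitative Tverberg number} $T(m,k)$ is the least $N$ such that
every set of $N$ distinct integer points has a partition into sets
$A_1,\dots,A_m$ with
$$\|\ch(A_1)\wedge\dots\wedge\ch(A_m)\|\ \geq\ k.$$
De Loera, La Haye, Rolnick and Sober\'on \cite{DLRS} introduced these
numbers and proved $T(m,k)\leq H(k)(m-1)kn+k$. Here $H(k)$ is the Helly
number for the property of containing $k$ integer points. Its order is
$k^\alpha$ by \cite{AGPSW}, so their bound has the order of
$m\,k^{1+\alpha}$. The survey \cite[Open Problem 3.8]{DGMM} asks for
tighter lower and upper bounds. We shall prove (Theorem~\ref{main}) that for
all $m\geq2$ and $k\geq1$,
\begin{equation}\label{answer}
k+c\,(m+m^{1-\alpha}k^\alpha)\ \leq\ T(m,k)\ \leq\
k+C\,(m+m^{1-\alpha}k^\alpha).
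\end{equation}
Thus $T(m,k)$ has the order of the \emph{sum} of $m$ and $k$. When $m=o(k)$
it is asymptotic to $k$, and (\ref{answer}) gives the exact order of the
second term.

A related idea in \cite{B}, which builds on Huhn \cite{H}, is to read
the classical theorems on convexity as laws that shorten joins and meets of
whole convex sets. In that reading the theorems of Carath\'eodory and Helly
become the identities
\begin{align}
x\wedge\bigvee_i y_i\ &=\ \bigvee_{1\leq|I|\leq n+1}
\Bigl(x\wedge\bigvee_{i\in I}y_i\Bigr),\label{D}\\
x\vee\bigwedge_i y_i\ &=\ \bigwedge_{1\leq|I|\leq n+1}
\Bigl(x\vee\bigwedge_{i\in I}y_i\Bigr)\label{Dop}
\end{align}
of $\Conv(\R^n)$ \cite[\S\S2, 5]{B}. Bergman shows that laws of the second
kind can fail for sets that are convex relative to a subset of $\R^n$
\cite[\S11]{B}. We keep the operations of $\Conv(\R^n)$, and let
$\Z^n$ enter only through the count $\|\ \|$.

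If $n+1$ is replaced by a larger constant, then in each of (\ref{D}) and
(\ref{Dop}) a \emph{single} term on the right has the same count as the
left side, up to a constant factor (Theorem~\ref{laws}). This lets us find,
for a small block of points, a partition whose hulls share a sizable convex
set. Partitions of disjoint blocks can then be merged, since every lattice
satisfies
\begin{equation}\label{minimax}
\bigwedge_i\,\bigvee_j\,x_{ij}\ \geq\ \bigvee_j\,\bigwedge_i\,x_{ij}.
\end{equation}

The constants are not optimized, and (\ref{answer}) says nothing new when
$k=1$. Earlier work and borrowed arguments are discussed in \S\ref{notes}.

\section{Thick and thin polytopes.}

The \emph{width} of a nonempty compact convex set $x$ in the direction
$u\in\Z^n-\{0\}$ is $\max_{p\in x}u\cdot p-\min_{p\in x}u\cdot p$. We need
two results from the geometry of numbers.

\classic{Flatness Theorem {\rm(Khinchin; see \cite{KL})}.}{There is a
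constant $w=w(n)$ such that every nonempty compact convex subset of $\R^n$
without integer points has width at most $w$ in some direction
$u\in\Z^n-\{0\}$.}

\classic{Andrews' Theorem {\rm\cite{A}}.}{A polytope $x\subseteq\R^n$ with
nonempty interior and integer vertices has at most $C\,\vol(x)^\alpha$
vertices.}

(The first is often stated for sets with interior. The general case follows
on passing to a small closed neighborhood.)

Call a nonempty polytope \emph{thin} if it has width at most $2n(n+2)w$ in
some direction $u\in\Z^n-\{0\}$, and \emph{thick} otherwise. For thick
polytopes, counting is as good as measuring.

\begin{lemma}\label{thick}
If $x$ is thick, there are $n$-dimensional simplices
$\Delta\leq x\leq\Delta'$ with $\|\Delta'\|\leq C\|\Delta\|$ and
$\vol(x)\leq C\|\Delta\|$.
\end{lemma}

\begin{proof}
Suppose a compact convex set $E$ has width greater than $w$ in every
direction. By the Flatness Theorem each set $p-E$ contains an integer point,
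so $\Z^n+E=\R^n$. Hence $E$ contains a measurable fundamental domain $F$
for $\Z^n$, of volume $1$. Looking at the translates $z+F$ with $z\in\Z^n$,
we get for every polytope $y$
\begin{equation}\label{count}
\vol(y)\leq\|y+(-E)\|,\qquad\|y\|\leq\vol(y+E).
\end{equation}
In particular, $x$ has positive volume.

Let $\Delta$ be a simplex of largest volume in $x$. Write it as
$o+\Delta_0$, where $o$ is its centroid. By maximality, the barycentric
coordinates of each point of $x$ have absolute value at most $1$. So $x$
lies in the simplex $\Delta'=o+(n+2)\Delta_0$, on which these coordinates
are at least $-1$. It follows that $E=\Delta_0/(2n)$ has width greater than
$w$ in every direction.

Since $-\Delta_0\subseteq n\Delta_0$, we have
$o+\frac12\Delta_0+(-E)\subseteq\Delta$. Also
$\Delta'+E\subseteq o+(n+3)\Delta_0$. Now (\ref{count}) gives
$$\vol(\Delta)\leq2^n\|\Delta\|,\qquad
\|\Delta'\|\leq(n+3)^n\,\vol(\Delta).$$
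Finally, $\vol(x)\leq(n+2)^n\,\vol(\Delta)$.
\end{proof}

Thin polytopes will be cut into slices. The next observation, a case of
linear programming duality, carries information back from a slice.

\begin{lemma}\label{extend}
Let $n\geq2$, let $x$ be a polytope, and let $P$ be a hyperplane. Every
half-space of $P$ that misses $x$ is the intersection with $P$ of a
half-space of $\R^n$ that misses $x$.
\end{lemma}

\begin{proof}
Let $P=\{g=0\}$ and let the given half-space be $P\cap\{f>0\}$, where $f$
and $g$ are affine functions on $\R^n$. We seek $\lambda$ with
$f+\lambda g\leq0$ at every vertex of $x$. Vertices on $P$ impose no
condition. A vertex $p$ with $g(p)>0$ requires $\lambda\leq-f(p)/g(p)$,
and a vertex $p'$ with $g(p')<0$ requires $\lambda\geq-f(p')/g(p')$. These
two requirements are compatible if and only if
$g(p)f(p')-g(p')f(p)\leq0$. That inequality says that $f\leq0$ at the
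point where $\ch(p,p')$ crosses $P$, which is true by hypothesis.
\end{proof}

A finite set is \emph{in convex position} if each of its points is a vertex
of its convex hull.

\begin{proposition}[{for (iii), cf.\ \cite{AGPSW}}]\label{three}
Let $x\subseteq\R^n$ be a nonempty polytope.

{\rm(i)} Some simplex $x'\leq x$ has $\|x\|\leq C\|x'\|$.

{\rm(ii)} There is a family of at most $C$ half-spaces, each missing $x$,
whose union contains all but at most $C\|x\|$ integer points.

{\rm(iii)} Every set of integer points of $x$ in convex position has at most
$C\|x\|^\alpha$ elements.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$ all three statements are clear (we read
$t^0$ as $1$). Let $n\geq2$. A hyperplane spanned by integer points can be
identified affinely with $\R^{n-1}$ so that its integer points become
$\Z^{n-1}$. The inductive hypothesis thus applies to the intersection of
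$x$ with such a hyperplane. Note that the exponent $\alpha$ increases
with $n$.

Suppose $x$ is thick. In Lemma~\ref{thick}, $\Delta$ gives (i), and the
$n+1$ half-spaces beyond the facets of $\Delta'$ give (ii). For (iii), if
the set affinely spans $\R^n$, use Andrews' Theorem and
$\vol(x)\leq C\|x\|$. If it does not, it lies in a hyperplane spanned by
integer points, and we use induction.

Suppose $x$ is thin in the direction $u$, which we may take to be primitive.
At most $C$ of the hyperplanes $P_j=\{p\mid u\cdot p=j\}$, $j\in\Z$, meet
$x$, and they contain all its integer points. For (i), apply induction to
the slice $x\cap P_j$ with most integer points. (If there are no slices, any
point of $x$ will do.) For (iii), add the bounds for the slices.

For (ii), start with the two half-spaces on which $u\cdot p$ exceeds its
maximum over $x$, respectively falls below its minimum. They contain every
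$P_j$ that misses $x$. For each remaining $P_j$, take the half-spaces of
$P_j$ supplied by induction, and extend them by Lemma~\ref{extend}. We have
used at most $C$ half-spaces, and left at most
$\sum_jC\|x\cap P_j\|=C\|x\|$ integer points uncovered.
\end{proof}

\section{The distributive laws, counted.}

We can now shorten joins and meets at the cost of a constant factor. The
constant $C_0$ below will stay fixed for the rest of the paper.

\begin{theorem}\label{laws}
There is a positive integer $C_0$, depending only on $n$, with the following
properties.

{\rm(i)} Every nonempty polytope $x$ contains a simplex $x'$ with
$\|x\|\leq C_0\|x'\|$. Any family of convex sets whose join contains $x$
has at most $(n+1)^2$ members whose join contains $x'$. Hence for polytopes
$x,y_1,\dots,y_r$ there is a set $I$ of at most $(n+1)^2$ indices with
$$\Bigl\|\,x\wedge\bigvee_iy_i\,\Bigr\|\ \leq\
C_0\,\Bigl\|\,x\wedge\bigvee_{i\in I}y_i\,\Bigr\|.$$

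{\rm(ii)} For polytopes $x,y_1,\dots,y_r$ with $r\geq1$, there is a nonempty
set $I$ of at most $C_0$ indices with
$$\Bigl\|\,x\vee\bigwedge_{i\in I}y_i\,\Bigr\|\ \leq\
C_0\,\Bigl\|\,x\vee\bigwedge_iy_i\,\Bigr\|.$$
\end{theorem}

\begin{proof}
(i) Take $x'$ from Proposition~\ref{three}(i). By Carath\'eodory's Theorem,
each of its at most $n+1$ vertices lies in the join of at most $n+1$
members of the family. For the last assertion, apply this to
$x\wedge\bigvee_iy_i$, unless that set is empty.

(ii) Put $z=x\vee\bigwedge_iy_i$. If $z$ is empty, then so is $x$, and
Helly's Theorem gives at most $n+1$ of the $y_i$ with empty meet. Otherwise,
take the half-spaces that Proposition~\ref{three}(ii) gives for $z$. Each
such half-space $h$ misses $\bigwedge_iy_i$. By Helly's Theorem it misses
the meet of at most $n+1$ of the $y_i$. Let $I$ collect the indices so
obtained for all $h$.

The complement of the union of our half-spaces is convex, and contains both
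$x$ and $\bigwedge_{i\in I}y_i$. So it contains their join. It has at most
$C\|z\|$ integer points.
\end{proof}

\section{Random cosets.}

A convex set with many integer points is likely to meet a coset of a
subgroup of moderate index. This will let us replace large sets by single
points.

Let $q$ be a prime. Choose $a\in\F_q^{\,n}-\{0\}$ and $\beta\in\F_q$
uniformly and independently, and put
$$\Lambda=\{z\in\Z^n\mid a\cdot z\equiv\beta\pmod q\}.$$
We call $\Lambda$ a \emph{random coset of index $q$}. Each possible
$\Lambda$ is the image of $\Z^n$ under an affine bijection of $\R^n$, so
results about integer points apply to it. Each integer point lies in
$\Lambda$ with probability $1/q$. Hence $|x\cap\Lambda|$ has expectation
$\|x\|/q$.

\begin{lemma}\label{coset}
If $x$ is a polytope with $\|x\|\geq s>0$, then $x$ misses $\Lambda$ with
probability at most $\max(q/s,\,1/q)$.
\end{lemma}

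\begin{proof}
If $v\in\Z^n$ is nonzero modulo $q$, then $a\cdot v\equiv0$ has probability
$(q^{n-1}-1)/(q^n-1)\leq1/q$.

Suppose two distinct integer points of $x$ are congruent modulo $q$. The
segment joining them then contains points $z,z+v,\dots,z+(q-1)v$, where
$z\in\Z^n$ and $v$ is a primitive integer vector. One of these lies in
$\Lambda$ unless $a\cdot v\equiv0$.

Suppose instead that the integer points of $x$ are pairwise incongruent. Any
two of them lie together in $\Lambda$ with probability at most $1/q^2$. So
the variance of $|x\cap\Lambda|$ is at most its mean $\mu\geq s/q$. By
Chebyshev's inequality it vanishes with probability at most $1/\mu$.
\end{proof}

We shall choose $q$ by Bertrand's postulate, in the form that $(t,2t]$
contains a prime for every real $t\geq1$.

As a first application, which is not needed later, we sharpen the case
$x=\emptyset$ of Theorem~\ref{laws}(ii). Recall

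\classic{Doignon's Theorem {\rm\cite{D}}.}{If every $2^n$ or fewer members
of a finite family of convex subsets of $\R^n$ share an integer point, then
all the members do.}

To pass from one point to $k$ points without loss, one must replace $2^n$ by
$H(k)$, which is unbounded for $n\geq2$. If a constant factor may be lost,
no increase is needed.

\begin{theorem}\label{helly}
Let $k\geq1$. If every $2^n$ or fewer members of a finite family of convex
subsets of $\R^n$ share at least $k$ integer points, then all the members
share at least $ck$ integer points. For no $k$ can $2^n$ be replaced by
$2^n-1$.
\end{theorem}

\begin{proof}
Choose $k$ common integer points for each subfamily of at most $2^n$ members.
Replace each member by the convex hull of the chosen points that it
contains. We may thus assume that the members are polytopes $y_i$. Take $I$
as in Theorem~\ref{laws}(ii), with $x=\emptyset$, and put $L=2^{C_0}$.

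If $k<8L^2$, Doignon's Theorem gives the conclusion with $c=1/(8L^2)$.
Otherwise take a prime $q$ with $k/(4L)<q\leq k/(2L)$, so that $q>2L$.
There are at most $L$ meets of $2^n$ or fewer of the $y_i$ with $i\in I$.
By Lemma~\ref{coset}, each misses $\Lambda$ with probability at most
$1/(2L)$. So with probability at least $1/2$ all of them meet $\Lambda$,
and then $\bigwedge_{i\in I}y_i$ does too, by Doignon's Theorem. Taking
expectations, we get $\|\bigwedge_{i\in I}y_i\|\geq q/2$. Hence
$\|\bigwedge_iy_i\|\geq k/(8LC_0)$.

For the last assertion, let $g_1,\dots,g_{2^n}$ be the segments
$\{v\}\times[1,k]$ and $\{v\}\times[1-k,0]$ with $v\in\{0,1\}^{n-1}$. Put
$y_j=\bigvee_{i\neq j}g_i$. The sets $y_i$ with $i\neq j$ share the $k$
integer points of $g_j$. An integer point common to all the $y_j$ would
lie on a line $\{v\}\times\R$ with $v\in\{0,1\}^{n-1}$. But if $g_i$ and
$g_j$ are the two segments on that line, then $y_i$ meets the line in $g_j$
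and $y_j$ meets it in $g_i$. These segments are disjoint.
\end{proof}

The second application is the one we need. Call polytopes $g_1,\dots,g_J$
\emph{independent} if
$$g_j\wedge\bigvee_{i\neq j}g_i=\emptyset\qquad\text{for every }j.$$
This is the analog in $\Conv(\R^n)$ of convex position. Indeed, points
chosen from distinct members of an independent family are in convex
position.

\begin{lemma}\label{indep}
If $g_1,\dots,g_J$ are independent polytopes with join $g$, and
$\|g_j\|\geq s>0$ for all $j$, then $J\leq C\,(\|g\|/s)^\alpha$.
\end{lemma}

\begin{proof}
If $s<4$, choose an integer point in each $g_j$ and use
Proposition~\ref{three}(iii). Otherwise take a prime $q$ with
$s/4<q\leq s/2$. By Lemma~\ref{coset}, the expected number of sets $g_j$
meeting $\Lambda$ is at least $J/2$.

For any outcome, choose a point of $\Lambda$ in each $g_j$ that has one.
Proposition~\ref{three}(iii), applied to $\Lambda$, shows that we have
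chosen at most $C\,|g\cap\Lambda|^\alpha$ points. Since $t\mapsto t^\alpha$
is concave, taking expectations gives $J/2\leq C\,(\|g\|/q)^\alpha$.
\end{proof}

\section{Blocks and their cores.}

Together, the two halves of Theorem~\ref{laws} already give
$T(m,k)\leq C(m+k)$. We record this in the following form.

\begin{lemma}\label{core}
There is a constant $\gamma=\gamma(n)\in(0,1)$ such that for every nonempty
finite $B\subseteq\Z^n$ there is a simplex $g$ with these properties:
$\|g\|\geq\gamma|B|$, and $B$ has at least $\gamma|B|$ pairwise disjoint
subsets whose convex hulls contain $g$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(2C_0)$. Let $x$ be the meet of the polytopes $\ch(B-E)$,
where $E$ ranges over the subsets of $B$ with $|E|\leq\varepsilon|B|$. Any
$C_0$ of these polytopes share at least $|B|/2$ points of $B$. So
Theorem~\ref{laws}(ii) gives $\|x\|\geq|B|/(2C_0)$. Let $g\leq x$ be the
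simplex of Theorem~\ref{laws}(i). Then $\|g\|\geq|B|/(2C_0^2)$.

Now choose disjoint subsets of $B$ one at a time. As long as at most
$\varepsilon|B|$ points have been used, the convex hull of the unused points
contains $x$. So at most $(n+1)^2$ unused points have $g$ in their convex
hull, and we take these as the next subset. This yields more than
$\varepsilon|B|/(n+1)^2$ subsets.
\end{proof}

We fix $\gamma$, and call such a simplex $g$ a \emph{core} of $B$.

For a large set $X$, one core is wasteful, because it accounts for only a
small fraction of $|X|$. We shall instead cut small blocks from the outside
of $X$ and form the join of their cores. Each new block is cut off by a
half-space that avoids all earlier cores. This makes the cores independent,
and so keeps their number small.

\begin{lemma}\label{peel}
Let $X\subseteq\Z^n$ be finite, and let $b$ be a positive integer. There are
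pairwise disjoint $b$-element subsets $B_1,\dots,B_J$ of $X$, where
$J\geq0$, with cores $g_1,\dots,g_J$, such that $g=\bigvee_jg_j$ and
$R=X-\bigcup_jB_j$ satisfy the following.

{\rm(i)} Each half-space that misses $g$ contains fewer than $b$ points
of $R$.

{\rm(ii)} Each half-space that meets $g$ contains at least $\gamma b$ points
of $X-R$.

{\rm(iii)} $|X-R|\leq C\,b^{1-\alpha}\|g\|^\alpha$.
\end{lemma}

\begin{proof}
Suppose the blocks and cores with index less than $j$ have been chosen. If
no half-space missing those cores contains $b$ unused points of $X$, stop.
Otherwise let $\{f>0\}$ be such a half-space. Order $\R^n$ totally by the
value of $f$, breaking ties lexicographically. Initial and final segments of
this order are convex. Let $B_j$ consist of the $b$ greatest unused points,
let $h_j$ be the final segment beginning at the least of them, and let $g_j$
be a core of $B_j$.

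The process stops since $X$ is finite, and then (i) holds. A half-space that
meets $g$ meets some $g_j$, since its complement is convex. It therefore
contains a point from each of at least $\gamma b$ disjoint subsets of $B_j$.
This proves (ii).

We have $g_j\subseteq\ch(B_j)\subseteq h_j$. The complement of $h_j$
contains the earlier cores, because $h_j\subseteq\{f>0\}$ for the function
$f$ used at step $j$. It also contains the later blocks. Being convex, it
contains $\bigvee_{i\neq j}g_i$. So the cores are independent, and
Lemma~\ref{indep} gives $J\leq C(\|g\|/(\gamma b))^\alpha$. Multiplying
by $b$, we get (iii).
\end{proof}

We must still control the points of $R$ that lie outside $g$. Each of them
can be cut off together with few others. Repeated use of the same lemma shows
that a set of such points is small compared with its convex hull.

\begin{lemma}\label{shallow}
Let $Y\subseteq\Z^n$ be finite, and let $s\geq1$ be real. Suppose every
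point of $Y$ lies in a half-space containing at most $s$ points of $Y$. Then
$$|Y|\ \leq\ C\,s^{1-\alpha}\,\|\ch(Y)\|^\alpha.$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{peel} to $Y$ with $b=\lceil s/2\rceil\leq s$. Since
$g\leq\ch(Y)$, at most $Cs^{1-\alpha}\|\ch(Y)\|^\alpha$ points are removed.
Put $\theta=1-\gamma/2$. We claim that the remaining set $R$ satisfies our
hypothesis with $\theta s$ in place of $s$.

Let $p\in R$. If $p\notin g$, some half-space contains $p$ and misses the
polytope $g$. By Lemma~\ref{peel}(i), it contains at most
$b-1<s/2\leq\theta s$ points of $R$. If $p\in g$, take a half-space that
contains $p$ and at most $s$ points of $Y$. By Lemma~\ref{peel}(ii), it
contains at most $s-\gamma b\leq\theta s$ points of $R$. This proves the
claim.

Repeat with $\theta s$, $\theta^2s$, and so on. Once the parameter falls
below $1$, the remaining set must be empty. The convex hulls only shrink, so
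$$|Y|\ \leq\ C\,\|\ch(Y)\|^\alpha\,\sum_{i\geq0}(\theta^is)^{1-\alpha}.$$
The series is geometric, with ratio less than $1$ and depending only on $n$.
\end{proof}

\section{The quantitative Tverberg numbers.}

Let us first see what loss is unavoidable. We shall use the following fact.
If a point lies in the convex hulls of $m$ disjoint subsets of $X$, then
every closed half-space containing it has at least $m$ points of $X$.

\begin{lemma}\label{lower}
For $m\geq2$ and $k\geq1$, we have
$T(m,k)\geq k+c\,(m+m^{1-\alpha}k^\alpha)$.
\end{lemma}

\begin{proof}
Take $k+2m-3$ consecutive integer points on a coordinate axis. The $m-1$
points at either end cannot be common to $m$ parts. So
$T(m,k)\geq k+2m-2\geq k+m$. This suffices if $n=1$ or $k\leq5^nm$. We
may therefore assume $n\geq2$ and $k>5^nm$, and need only obtain the term
$m^{1-\alpha}k^\alpha$.

Let $M\geq1$ be the largest integer with $(2M-1)^n\leq m-1$. Then
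$m/3^n\leq M^n\leq m$. Write points of $\R^n$ as $(u,t)$ with
$u\in\R^{n-1}$, and put
$$\varphi(u)=|u|^2/M,\qquad\Omega=\{(u,t)\mid t\geq\varphi(u)\},$$
where $|u|$ is the Euclidean norm. Call an integer point $(u,t)\in\Omega$
\emph{low} if $t\leq\varphi(u)+M-1$. Over each $u\in\Z^{n-1}$ there is one
low point if $M=1$, and there are at least $M-1$ if $M\geq2$. In either
case there are at least $M/2$.

Let $(u_0,t_0)$ be low, and put $\delta=t_0-\varphi(u_0)$. Consider the
closed half-space
$$t\ \leq\ t_0+2u_0\cdot(u-u_0)/M\ =\ \varphi(u)+\delta-|u-u_0|^2/M,$$
which contains $(u_0,t_0)$. An integer point of $\Omega$ in it satisfies
$|u-u_0|^2\leq M\delta<M^2$ and $\varphi(u)\leq t\leq\varphi(u)+M-1$. There
are at most $(2M-1)^{n-1}M\leq m-1$ such points. So no low point lies in the
convex hulls of $m$ disjoint subsets of $\Omega\cap\Z^n$.

Order $\R^n$ by $t$, breaking ties lexicographically. Let $(u_1,t_1)$ be the
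$k$-th integer point of $\Omega$ that is not low. Let $X$ be the set of all
integer points of $\Omega$ that strictly precede it. Then $X$ is finite, and
is the set of all integer points of a convex set. So for any partition of
$X$ into $m$ parts, the common integer points belong to $X$ and are not low.
There are at most $k-1$ of them. Hence $T(m,k)\geq|X|+1=k+\sigma$, where
$\sigma$ is the number of low points in $X$.

Put $\rho=\sqrt{Mt_1}$. Counting the integer points of $\Omega$ with
$t\leq t_1$ gives
$$k\ \leq\ (2\rho+1)^{n-1}(t_1+1).$$
If $t_1<4M$, the right side is at most $(5M)^n\leq5^nm<k$. So $t_1\geq4M$.
The same inequality now gives $k\leq(3\rho)^{n-1}\cdot2\rho^2/M$, that is,
$\rho^{n+1}\geq c\,kM$.

If $|u|\leq\rho/2$, then $\varphi(u)+M-1<t_1$, so all low points over $u$
belong to $X$. There are at least $c\rho^{n-1}$ such $u$ in $\Z^{n-1}$.
Since $1+\alpha=n(1-\alpha)$, we conclude that
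$$\sigma\ \geq\ c\,M\rho^{n-1}\ \geq\ c\,M^{1+\alpha}k^\alpha\ \geq\
c\,m^{1-\alpha}k^\alpha.\qedhere$$
\end{proof}

No set of integer points does essentially worse than these examples.

\begin{theorem}\label{main}
For every $n\geq1$ there are constants $c,C>0$ such that for all $m\geq2$
and $k\geq1$,
$$c\,\bigl(m+m^{\frac2{n+1}}k^{\frac{n-1}{n+1}}\bigr)\ \leq\ T(m,k)-k\ \leq\
C\,\bigl(m+m^{\frac2{n+1}}k^{\frac{n-1}{n+1}}\bigr).$$
\end{theorem}

\begin{proof}
The lower bound is Lemma~\ref{lower}. For the upper bound, let
$X\subseteq\Z^n$ be a finite set with no partition into $m$ parts whose
convex hulls share $k$ integer points. We shall bound $|X|$.

Apply Lemma~\ref{peel} with $b=\lceil m/\gamma\rceil\leq Cm$. If $J=0$, then
part (i) of that lemma gives $|X|<b$, and we are done. So let $J\geq1$.

Each block $B_j$ has disjoint subsets $B_{1j},\dots,B_{mj}$ whose convex
hulls contain $g_j$. Put $A_i=\bigcup_jB_{ij}$, and add the remaining points
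of $X$ to $A_1$. By (\ref{minimax}),
$$\bigwedge_i\ch(A_i)\ \geq\ \bigwedge_i\bigvee_j\ch(B_{ij})\ \geq\
\bigvee_j\bigwedge_i\ch(B_{ij})\ \geq\ g.$$
Hence $\|g\|\leq k-1$.

Apply Proposition~\ref{three}(ii) to $g$, and let $U$ be the union of the
resulting half-spaces. Then $\R^n-U$ is convex and has at most $Ck$ integer
points. We divide $X$ into four sets.

First, $X-R$ has at most $Cm^{1-\alpha}k^\alpha$ points, by
Lemma~\ref{peel}(iii).

Second, $R\cap g$ has at most $k-1$ points.

Third, $R\cap U$ has at most $Cm$ points, by Lemma~\ref{peel}(i).

The fourth set is $Y=R-(g\cup U)$. Each of its points lies in a half-space
that misses $g$, and that half-space contains fewer than $b$ points of $Y$.
Moreover $\ch(Y)\subseteq\R^n-U$, so $\|\ch(Y)\|\leq Ck$. By
Lemma~\ref{shallow}, $|Y|\leq Cm^{1-\alpha}k^\alpha$.

Adding the four estimates gives $|X|\leq k-1+C(m+m^{1-\alpha}k^\alpha)$.
\end{proof}

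In terms of the given set, the upper bound says that any $N\geq m$ integer
points can be split into $m$ parts whose convex hulls share at least
$$N-C\,m^{2/(n+1)}N^{(n-1)/(n+1)}$$
integer points. These need not belong to the given set, which may well be in
convex position.

\section{Colors.}

The proof of Lemma~\ref{core} has a colored form, which settles a conjecture
from \cite[\S4]{DLRS}. For $S\subseteq\R^n$, let $H_S(k)$ be the least $H$
with the following property: if every $H$ or fewer members of a finite
family of convex sets share $k$ points of $S$, then all the members do.

Given sets $F_1,\dots,F_{m_1}$, a \emph{transversal} is a choice of one
point from each. We regard the points of $F_j$ as having color $j$. A point
lying in several of the sets counts as several colored points. We shall use

\classic{B\'ar\'any's Theorem {\rm\cite{Ba}}.}{If $p\in\R^n$ lies in the
convex hull of each of $n+1$ sets, then one can choose a point from each set
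so that $p$ lies in the convex hull of the chosen points.}

\begin{theorem}\label{color}
Let $m,k\geq1$, and suppose $H=H_S(k)$ is finite. Put $m_1=4Hk(n+1)^2$ and
$m_2=\max(4Hm,2k)$. Then any $m_1$ subsets of $S$ with $m_2$ points each
have $m$ disjoint transversals whose convex hulls share $k$ points of $S$.

For $S=\Z^n$ one can instead take $m_1=4C_0(n+1)^3$, which depends only on
$n$, and $m_2=\max(4C_0m,\,2C_0^2k)$.
\end{theorem}

\begin{proof}
There are $N=m_1m_2$ colored points. Put $\varepsilon=1/(2H)$ in the first
case and $\varepsilon=1/(2C_0)$ in the second. Consider the polytopes
obtained by deleting at most $\varepsilon N$ colored points and taking the
convex hull of the rest. Let $x$ be their meet. Any $H$ of them
(respectively, any $C_0$) share at least $N/2$ colored points, and hence at
least $m_2/2$ distinct points of $S$.

In the first case, it follows that $x$ contains $k$ points of $S$. In the
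second, Theorem~\ref{laws} gives a simplex in $x$ with at least
$m_2/(2C_0^2)\geq k$ integer points. So in both cases there are points
$p_1,\dots,p_v\in x$ whose convex hull contains $k$ points of $S$, where
$v=k$, respectively $v\leq n+1$. Our parameters satisfy
$$m\,m_1\leq\varepsilon N/2,\qquad v(n+1)^2m_2\leq\varepsilon N/2.$$

Suppose fewer than $m$ disjoint transversals have been chosen, and delete
their points. We choose $v(n+1)$ sets one at a time, $n+1$ of them for each
$p_l$. Each is to have at most $n+1$ points, and to contain its $p_l$ in its
convex hull. After each choice we temporarily delete all points of the
colors just used. By the displayed inequalities, at most $\varepsilon N$
points are ever missing. So Carath\'eodory's Theorem always permits the
next choice.

For each $l$, apply B\'ar\'any's Theorem to the $n+1$ sets chosen for $p_l$.
This gives $v(n+1)$ points of distinct colors whose convex hull contains
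every $p_l$. Since $m_2\geq m$, we can complete them to a transversal
disjoint from the earlier ones.
\end{proof}

\section{Notes on related work.}\label{notes}

The closest earlier work is \cite{DLRS}. The plan of Lemma~\ref{core} is
theirs, and goes back to the centerpoint theorem: intersect the convex hulls
of all large subsets, then extract disjoint subsets by Carath\'eodory's
Theorem. They pay a factor $H(k)$ in the first step and a factor $k$ in the
second. The two halves of Theorem~\ref{laws} remove these two factors. The
second term of (\ref{answer}) requires, in addition, Lemmas~\ref{indep},
\ref{peel} and~\ref{shallow}.

Combining the Flatness Theorem with Andrews' Theorem, as in
Proposition~\ref{three}(iii), is the method of Averkov, Gonz\'alez Merino,
Paschke, Schymura and Weltge \cite{AGPSW}. The simplex of largest volume
and the second moment argument for random subgroups are standard devices.
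The exponent $2/(n+1)$ is familiar from the volume cut off a smooth convex
body by small caps; see B\'ar\'any and Larman \cite{BL}. Lemma~\ref{lower}
is a discrete form of that computation.

Theorem~\ref{helly} is an analog for integer points of the theorem of
B\'ar\'any, Katchalski and Pach \cite{BKP} on volumes, in which the Helly
number is $2n$. Dillon \cite{Di} obtains Helly numbers independent of $k$
under a different hypothesis, that the common points fill axis-parallel
boxes.

For $k=1$ the interest lies in the dependence on $n$, which we have not
addressed; see \cite{O}, \cite{DHMM}, and the recent paper \cite{CHJL}.
Colored theorems with one common point, in the setting of separable convexity
spaces, are given by Keller and Smorodinsky \cite{KS}.

\section{Two questions.}

Theorem~\ref{main} determines the second term only up to a constant factor.
For $n\geq2$, does the ratio $(T(m,k)-k)/(m^{1-\alpha}k^\alpha)$ converge
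when $m$ and $k/m$ both tend to infinity?

The constant $c$ that our proof gives in Theorem~\ref{helly} is extremely
small, since both the induction on slices and the count of subfamilies are
wasteful. Can one take $c=n^{-O(n)}$?

\end{document}
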